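\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=3cm]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}%
 {-3ex plus -1ex minus -.2ex}{-0.5ex}{\normalsize\bfseries}}
\makeatother

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{lem*}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dov}{D^{\mathrm{b}}_{\mathrm{ovhol}}}
\newcommand{\Dhol}{D^{\mathrm{b}}_{\mathrm{hol},F}}
\newcommand{\Hol}{\mathrm{Hol}_F}
\newcommand{\Ovhol}{\mathrm{Ovhol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\Ddag}[1]{\mathcal{D}^\dag_{#1,\mathbb{Q}}}
\newcommand{\DD}{\mathbb{D}}
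\newcommand{\HH}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\wt}{\mathbin{\widetilde{\otimes}}}

\begin{document}
\title{Beilinson's equivalence for $p$-adic cohomology\\ without nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of the theorem of Abe and Caro identifying the
 bounded derived category of holonomic arithmetic $\mathcal{D}$-modules
 with the category of complexes with holonomic cohomology. One elementary
 lemma on adjoint functors replaces both the nearby cycle functor and
 Beilinson's argument at the generic point.
\end{abstract}

\section*{Introduction}
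Beilinson showed in \cite{Be1} that the category of constructible
complexes on a variety is the derived category of perverse sheaves, and
likewise for holonomic $\mathcal{D}$-modules. The $p$-adic counterpart is
the main theorem of Abe and Caro \cite{AC2}: for every realizable variety
$X$, the canonical functor
\begin{equation*}
 \Db(\Hol(X/K))\rightarrow\Dhol(X/K)
\end{equation*}
is an equivalence. The purpose of this note is to give a simpler proof of
their theorem, in the same generality.

The proof in \cite{AC2} follows Beilinson's, and has two halves. The first
takes place at a generic point. One fibers a small open subset by curves
and kills the two rows of a Leray spectral sequence by separate
constructions, shrinking the base along the way. The second compares
Yoneda extensions on $X$ and on a hypersurface, by means of the vanishing
cycle and maximal extension functors of \cite{Be2}. To construct these
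functors, Abe and Caro use ind-pro objects, Kedlaya's semistable reduction
theorem, and a computation with residues of logarithmic isocrystals.
Recent versions of the equivalence for other coefficients also go through
Beilinson's argument (see \cite[\S4.3]{JT} and \cite[Appendix]{Ph}).

Both halves can be replaced by one observation. Let $T$ be a t-exact
functor whose source is already known to be the derived category of its
heart, and assume that $T$ has a right adjoint sending the heart into
degrees $\leq1$. Then any morphism $T(B)\to N[n]$, with $B$ and $N$ in the
hearts and $n\geq1$, is killed by a monomorphism $N\hookrightarrow N'$.
This is Lemma \ref{key}, and its proof consists of one stupid truncation.
Arguing by induction on $d=\dim X$, we apply it to
\begin{equation*}
 T=i_+\qquad\text{and}\qquad T=j_!\bigl(\E\otimes\pi^+(-)\bigr)[1-d],
\end{equation*}
where $j\colon U\hookrightarrow X$ is an affine open subset, $i$ is the
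inclusion of its complement, $\pi\colon U\to\mathbb{A}^{d-1}$ is smooth,
and $\E$ is the dual of an isocrystal. The localization sequence then
finishes the proof. There are no nearby cycles, no spectral sequence, no
limit over open subsets and no Zariski descent. Kedlaya's theorem remains
only in the foundations, through the stability of tensor products.

Several ingredients are borrowed. The effaceability criterion is from
\cite{BBD}. The induction on dimension, the fibration by curves, and the
idea of enlarging $N$ by modules of the form $\E\otimes\pi^+(-)$ are
Beilinson's \cite[2.1]{Be1}; Nori \cite{No} has a related construction for
constructible sheaves. The link between stupid truncations and Yoneda
products is well known (see for instance \cite[Appendix B]{Po}). For a
fixed stratification by cohomologically trivial affine strata, the
equivalence has been obtained without vanishing cycles from the highest
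weight structure of the heart (\cite[3.3.2]{BGS}, \cite[1.5]{BBM}; see
also \cite{CW}), a structure which $\Hol(X/K)$ does not have. What appears
to be new is Lemma \ref{key} and its use for both halves.

In the first section we recall the coefficient categories and prove the
theorem. The three formal lemmas used in that proof make up the second
section, which is independent of the first. The preliminary facts from
\cite[\S1]{AC2} that we need are reproved in \ref{length} and \ref{stable}.
\bigskip

Throughout, $R$ is a complete discrete valuation ring of characteristic
$0$, with fraction field $K$ and perfect residue field $k$ of
characteristic $p>0$. An automorphism $\sigma$ of $R$ lifting the $s$-th
Frobenius of $k$ is given. All varieties are reduced, of finite type over
$k$, and {\em realizable}, that is, they admit an immersion into a proper
smooth formal $R$-scheme. In particular they are separated. We usually
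drop ``$/K$'' from the notation.

\section{Holonomic arithmetic $\mathcal{D}$-modules}

\subsection{}\label{defs}
Let $X$ be a variety, immersed in a proper smooth formal scheme $\PP$, and
let $\V\subset\PP$ be the complement of $\overline{X}\setminus X$. The
category $\Dov(X)$ is the full subcategory of $\Db(\Ddag{\PP})$ formed by
the overholonomic complexes $\E$ with
$\E\cong\mathbb{R}\underline{\Gamma}^\dag_X(\E)$. It is independent of
$\PP$. It has a bounded t-structure for which restriction to $\V$ is
t-exact, and this restriction is conservative \cite[\S\S1.1--1.2]{AC1}.
We write $\Ovhol(X)$ for the heart, whose objects we call modules, and
$\HH^n$ for the cohomology functors. The Frobenius pull-back $F^*$ is a
t-exact autoequivalence (\cite[4.2.4]{B2}, \cite[1.3.12]{AC1}).

Call a complex $\E$ {\em periodic} if $(F^*)^r\E\cong\E$ for some
$r\geq1$, that is, if it admits an $rs$-th Frobenius structure. Following
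\cite{AC2}, let $\Hol(X)$ be the thick abelian subcategory of $\Ovhol(X)$
generated by the periodic modules, and let
\begin{equation*}
 D(X):=\Dhol(X)\subset\Dov(X)
\end{equation*}
consist of the complexes with all $\HH^n$ in $\Hol(X)$. The canonical
functor $\Db(\Hol(X))\to D(X)$ is the realization functor of
\cite[3.1]{BBD} and \cite[Appendix]{Be1}. We only use that it is
triangulated and is the identity on $\Hol(X)$.

In \cite{AC2}, overholonomicity is required to persist after every
extension of perfect base fields. Such an extension is t-exact, preserves
periodicity and commutes with the functors below. So all that follows is
valid with or without this requirement.

\subsection{}\label{facts}
We use the following standard results. Those stated in the references for
an $s$-th Frobenius structure apply to periodic objects on replacing
$(s,\sigma)$ by $(rs,\sigma^r)$.
\begin{itemize}
 \item[(a)] For a morphism $f$ of varieties, there are adjoint pairs
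  $(f^+,f_+)$ and $(f_!,f^!)$ of triangulated functors on $\Dov$. They are
  exchanged by a duality $\DD$, which preserves the heart. All these
  functors commute with $F^*$. If $i$ is a closed immersion with open
  complement $j$, then $i_+=i_!$ and $j^+=j^!$ are t-exact and form a
  gluing situation in the sense of \cite[1.4.3]{BBD}. In particular there
  are distinguished triangles
  \begin{equation*}
   i_+i^!\to\mathrm{id}\to j_+j^+\xrightarrow{+1},\qquad
   j_!j^+\to\mathrm{id}\to i_+i^+\xrightarrow{+1}.
  \end{equation*}
  See \cite{C2} and \cite[\S\S1.1--1.3]{AC1}.

 \item[(b)] If $f$ is smooth of relative dimension $e$, then $f^+[e]$ is
  t-exact \cite[1.3.2]{AC1}.

 \item[(c)] If $f$ is affine, then $f_+$ is right t-exact. If $j$ is an
  affine open immersion, then $j_+$ and $j_!$ are t-exact
  \cite[1.3.13]{AC1}.

 \item[(d)] A periodic module is an overconvergent isocrystal on some
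  smooth dense open subset (\cite[\S3]{C1}, \cite[\S2.3]{CT}).

 \item[(e)] Let
  $\wt:=\otimes^{\mathbb{L}\dag}_{\mathcal{O}_{\PP}}[-\dim\PP]$. It is
  defined on Berthelot's larger category of quasi-coherent complexes, and
  is triangulated in each variable. If $\E,\E'\in\Dov(X)$ are periodic,
  then $\E\wt\E'$ is a periodic object of $\Dov(X)$ (\cite{CT},
  \cite{C3}; see \cite[1.1.6]{AC1}).
\end{itemize}

\subsection{}\label{lift}
Let $X=U$ be smooth and affine. Choose a smooth affine formal lifting $\U$
of $U$ and a closed immersion $u\colon\U\hookrightarrow\V$ lifting that of
$U$. By \ref{defs} and the Berthelot--Kashiwara theorem \cite[5.3.3]{B3},
the functor
\begin{equation*}
 \rho\colon\Dov(U)\to\Db_{\mathrm{coh}}(\Ddag{\U}),\qquad
 \E\mapsto u^!(\E|_{\V})
\end{equation*}
is t-exact and conservative. If $\E$ is an isocrystal, then $\rho(\E)$ is
the underlying convergent isocrystal, so it is a locally projective
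$\mathcal{O}_{\U,\mathbb{Q}}$-module of finite type \cite[\S4.1]{B1}.
Extraordinary pull-backs commute with $\wt$ \cite[2.1.9]{C3}. Hence, for
$U$ of pure dimension $d$,
\begin{equation}\label{rhotensor}
 \rho(\E\wt\E')\cong
 \rho(\E)\otimes^{\mathbb{L}\dag}_{\mathcal{O}_{\U}}\rho(\E')[-d].
\end{equation}

The next two statements, which say that the six functors act on $D(X)$,
are due to Abe and Caro \cite[\S1]{AC2}. The proofs are variants of theirs.

\begin{lem}\label{length}
 A periodic module has finite length in $\Ovhol(X)$, and its constituents
 are periodic.
\end{lem}
\begin{proof}
 For a given module the first assertion implies the second, because a
 power of $F^*$ permutes the finitely many isomorphism classes of
 constituents. We prove the first by induction on $\dim X$. Let $\M$ be
 periodic. By (d), there is a smooth dense affine open
 $j\colon U\hookrightarrow X$ such that $\E:=j^+\M$ is an isocrystal. Let
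 $i$ be the inclusion of the complement, which is empty if $\dim X=0$.

 On $\Ovhol(U)$, the functor $\Gamma(\U,\rho(-))$ is exact and kills no
 non-zero object, by Theorems A and B \cite[\S3.6]{B1}. It takes the
 subquotients of $\E$ to finite modules with connection over a smooth
 affinoid $K$-algebra, and such modules are projective. So the length of
 $\E$ is at most the sum of its ranks on the components of $U$.

 Let $\E'$ be a constituent of $\E$; it is periodic. The image of
 $j_!\E'\to j_+\E'$ is simple, and $i_+$ preserves simple objects
 \cite[1.4.26]{BBD}. The kernel is $i_+\HH^0i^!j_!\E'$, which has finite
 length by induction. As $j_!$ is exact, $j_!\E$ has finite length. The
 cokernel $i_+\HH^0i^+\M$ of $j_!\E\to\M$ also has finite length by
 induction, and the lemma follows.
\end{proof}

\begin{cor}\label{stable}
 Every object of $\Hol(X)$ is a successive extension of periodic modules.
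 The categories $D(X)$ are stable under $f_+$, $f_!$, $f^+$, $f^!$, $\DD$
 and $\wt$.
\end{cor}
\begin{proof}
 The modules of finite length with periodic constituents form a Serre
 subcategory. It contains all periodic modules by the lemma, so it equals
 $\Hol(X)$. Thus $D(X)$ is generated by periodic modules as a triangulated
 category. It contains every periodic complex since $F^*$ is t-exact. Now
 apply (a) and (e).
\end{proof}

\subsection{}\label{tensor}
For $\E,\N\in D(X)$, put
\begin{equation*}
 \shom(\E,\N):=\DD\E\wt\N,\qquad \E\otimes\N:=\DD\shom(\E,\DD\N).
\end{equation*}
The functor $\shom(\E,-)$ is right adjoint to $\E\otimes(-)$. The product
$\otimes$ has a unit $K_X$, and $f^+K_Y\cong K_X$ for $f\colon X\to Y$.
For these formulas see \cite[1.1.6, Appendix]{AC1}, or the summary in
\cite[1.1.3--1.1.4]{Ab}.

\begin{lem*}
 Let $U$ be smooth and affine of pure dimension $d$. Let $\E\in\Hol(U)$ be
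 such that $\DD\E$ is an isocrystal. Then $\shom(\E,-)[d]$ and
 $\E\otimes(-)[-d]$ are t-exact on $D(U)$.
\end{lem*}
\begin{proof}
 Since $\rho(\DD\E)$ is locally projective of finite type over
 $\mathcal{O}_{\U,\mathbb{Q}}$, the completed derived tensor product with
 it is the ordinary tensor product, and is exact. By \eqref{rhotensor},
 the first functor is t-exact. The second is its conjugate by $\DD$.
\end{proof}

\subsection{}\label{main}
We come to the theorem of Abe and Caro.

\begin{thm*}
 For every realizable variety $X$, the canonical functor
 \begin{equation*}
  \Db(\Hol(X/K))\rightarrow\Dhol(X/K)
 \end{equation*}
 is an equivalence of categories.
\end{thm*}
\begin{proof}
 As in \ref{good}, call $\M\in\Hol(X)$ {\em good} if every morphism
 $\M\to\N[n]$ in $D(X)$, with $\N\in\Hol(X)$ and $n\geq1$, is killed by a
 monomorphism $\N\hookrightarrow\N'$ of $\Hol(X)$. By Lemma
 \ref{criterion}, it suffices to show that every $\M$ is good. By
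 Corollary \ref{stable} and Lemma \ref{devissage}, we may assume that $\M$
 is periodic.

 We use induction on $d=\dim X$. If $d=0$, we can take $\PP$ finite
 \'etale over $R$ with special fiber $X$. Then $\Ddag{\PP}$ is a finite
 product of fields, and all the morphisms in question are zero.

 Let $d\geq1$. In each $d$-dimensional irreducible component of $X$, choose
 a non-empty affine open subset which meets no other component, which is
 \'etale over $\mathbb{A}^d$, and on which $\DD\M$ is an isocrystal. This
 is possible by (d), since $X$ is reduced and $k$ is perfect. Let $U$ be
 the union of these disjoint subsets. Forgetting the last coordinate of
 $\mathbb{A}^d$, we get morphisms
 \begin{equation*}
  S:=\mathbb{A}^{d-1}\xleftarrow{\ \pi\ }U\xrightarrow{\ j\ }X
  \xleftarrow{\ i\ }Z:=X\setminus U.
 \end{equation*}
 Here $\pi$ is affine and smooth of relative dimension $1$, and $j$ is
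 affine because $X$ is separated. Both $S$ and $Z$ have dimension less than
 $d$, so the induction hypothesis identifies $D(S)$ with $\Db(\Hol(S))$ and
 $D(Z)$ with $\Db(\Hol(Z))$. Put $\E:=j^+\M$.
 \medskip

 \noindent
 {\bf 1)} {\em The module $i_+\mathcal{B}$ is good for every
 $\mathcal{B}\in\Hol(Z)$.}
 The functor $i_+$ is t-exact, with right adjoint $i^!$. For
 $\N\in\Hol(X)$, the complex $j_+j^+\N$ is a module by (c). The first
 triangle of (a) therefore gives $i^!\N\in D^{\leq1}(Z)$, and Lemma
 \ref{key} applies.
 \medskip

 \noindent
 {\bf 2)} {\em The module $j_!\E$ is good.}
 Consider the functor $T\colon D(S)\to D(X)$ and its right adjoint $G$
 given by
 \begin{equation*}
  T(\mathcal{B}):=j_!\bigl(\E\otimes\pi^+\mathcal{B}\bigr)[1-d],\qquad
  G(\N):=\pi_+\shom(\E,j^+\N)[d-1].
 \end{equation*}
 The functor $T$ is the composite of $\pi^+[1]$, $\E\otimes(-)[-d]$ and
 $j_!$. These are t-exact by (b), Lemma \ref{tensor} and (c)
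 respectively. For $\N\in\Hol(X)$, the complex $\shom(\E,j^+\N)[d]$ is a
 module by Lemma \ref{tensor}. Since $\pi_+$ is right t-exact,
 $G(\N)\in D^{\leq1}(S)$. Finally, $K_S[d-1]$ is a module by (b). So Lemma
 \ref{key} shows that $T(K_S[d-1])\cong j_!\E$ is good.
 \medskip

 \noindent
 {\bf 3)} The second triangle of (a) gives an exact sequence
 \begin{equation*}
  0\to i_+\HH^{-1}i^+\M\to j_!\E\to\M\to i_+\HH^0i^+\M\to0.
 \end{equation*}
 The three terms other than $\M$ are good by 1) and 2). By Lemma
 \ref{devissage}, the image of $j_!\E\to\M$ is good, and by the same lemma
 so is $\M$.
\end{proof}

\begin{rem*}
 Steps 1)--3) use nothing specific to arithmetic $\mathcal{D}$-modules. If
 one drops the word ``periodic'' and reads ``isocrystal'' as ``shifted
 local system'', the same proof gives Beilinson's theorem for perverse
 sheaves with coefficients in a field on a separated complex variety.
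\end{rem*}

\section{Effaceable morphisms}

\subsection{}\label{good}
Let $\fD$ be a triangulated category with a bounded t-structure, and let
$\fA$ be its heart. For $M,N\in\fA$, a morphism $\xi\colon M\to N[n]$ is
{\em effaceable} if there is a monomorphism $v\colon N\to N'$ in $\fA$
which kills it, that is, $v[n]\circ\xi=0$. We say that $M$ is {\em good}
if this holds for all $N\in\fA$, all $n\geq1$ and all $\xi$.

Every morphism $\xi\colon M\to N[1]$ is effaceable. Indeed, complete it to
a triangle $N\to N'\to M\xrightarrow{\xi}N[1]$. Then $N'\in\fA$, and
$N\to N'$ is a monomorphism killing $\xi$.

The following criterion is \cite[3.1.16]{BBD}. We recall its proof.

\begin{lem}\label{criterion}
 Let $r\colon\Db(\fA)\to\fD$ be a triangulated functor which is the
 identity on $\fA$. If every object of $\fA$ is good, then $r$ is an
 equivalence.
\end{lem}
\begin{proof}
 Both categories are generated by $\fA$. So it suffices to show that
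 \begin{equation*}
  r_n\colon\mathrm{Ext}^n_{\fA}(M,N)\to\Hom_{\fD}(M,N[n])
 \end{equation*}
 is bijective for all $M,N\in\fA$. This is clear for $n\leq0$. Let
 $n\geq1$, and assume it for $n-1$. A class on the right is killed by some
 $N\hookrightarrow N'$, so it is the boundary of a morphism
 $M\to(N'/N)[n-1]$. The latter is in the image of $r_{n-1}$, and hence
 $r_n$ is surjective. Now let $r_n(\eta)=0$. Being a Yoneda extension,
 $\eta$ is the boundary of some $\zeta\in\mathrm{Ext}^{n-1}_{\fA}(M,N'/N)$
 for a suitable $N\hookrightarrow N'$. Since $r_{n-1}(\zeta)$ has zero
 boundary, it lifts to $N'[n-1]$. As $r_{n-1}$ is bijective, $\zeta$ lifts
 too, and $\eta=0$.
\end{proof}

\begin{lem}\label{devissage}
 Let $0\to M_1\to M_2\to M_3\to0$ be exact in $\fA$, with $M_1$ good. Then
 $M_2$ is good if and only if $M_3$ is good.
\end{lem}
\begin{proof}
 To efface a morphism with target $N[n]$, we may first enlarge $N$, that
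 is, compose with a monomorphism out of $N$.

 Assume that $M_3$ is good, and let $\xi\colon M_2\to N[n]$ with $n\geq1$.
 After enlarging $N$, the restriction of $\xi$ to $M_1$ is zero. Then
 $\xi$ factors through a morphism $M_3\to N[n]$, which is effaceable.

 Assume that $M_2$ is good, and let $\xi\colon M_3\to N[n]$. By \ref{good}
 we may suppose $n\geq2$. After enlarging $N$, the pull-back of $\xi$ to
 $M_2$ is zero. Then $\xi$ is the boundary of a morphism $M_1\to N[n-1]$,
 which is effaceable because $n-1\geq1$.
\end{proof}

\begin{lem}\label{key}
 Let $\fB$ be an abelian category, and let $T\colon\Db(\fB)\to\fD$ be a
 triangulated functor with a right adjoint $G$. Assume that
 $T(\fB)\subset\fA$ and $G(\fA)\subset D^{\leq1}(\fB)$. Then $T(B)$ is
 good for every $B\in\fB$.
\end{lem}
\begin{proof}
 Let $\xi\colon T(B)\to N[n]$, with $N\in\fA$ and $n\geq1$. Let
 $a\colon B[-n]\to G(N)$ be adjoint to $\xi[-n]$. Replacing $G(N)$ by a
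 quasi-isomorphic bounded complex $C^\bullet$, we may assume that $a$ is a
 morphism of complexes. Since $n\geq1$, it lands in the subcomplex
 \begin{equation*}
  (\cdots\to0\to C^1\to C^2\to\cdots)\subset C^\bullet.
 \end{equation*}
 As $C^\bullet$ is exact in degrees $\geq2$, this subcomplex is
 quasi-isomorphic to $Q[-1]$, where $Q:=\ker(C^1\to C^2)\in\fB$. Thus $a$
 factors as $B[-n]\to Q[-1]\to G(N)$ in $\Db(\fB)$. By adjunction,
 $\xi[-n]$ factors as
 \begin{equation*}
  T(B)[-n]\to T(Q)[-1]\xrightarrow{\ e\ }N.
 \end{equation*}
 Since $T(Q)\in\fA$, the morphism $e[1]\colon T(Q)\to N[1]$ is effaceable
 by \ref{good}. A monomorphism which kills it also kills $\xi$.
\end{proof}

\begin{thebibliography}{BBM}
\small
\bibitem[Ab]{Ab}
 T. Abe, {\em Langlands correspondence for isocrystals and the existence of
 crystalline companions for curves}, J. Amer. Math. Soc. {\bf 31} (2018).
\bibitem[AC1]{AC1}
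 T. Abe and D. Caro, {\em Theory of weights in $p$-adic cohomology},
 Amer. J. Math. {\bf 140} (2018); arXiv:1303.0662.
\bibitem[AC2]{AC2}
 T. Abe and D. Caro, {\em On Beilinson's equivalence for $p$-adic
 cohomology}, Selecta Math. {\bf 24} (2018); arXiv:1309.4517.
\bibitem[Be1]{Be1}
 A. Beilinson, {\em On the derived category of perverse sheaves}, in
 $K$-theory, arithmetic and geometry, Lecture Notes in Math. {\bf 1289}
 (1987).
\bibitem[Be2]{Be2}
 A. Beilinson, {\em How to glue perverse sheaves}, ibid.
\bibitem[BBD]{BBD}
 A. Beilinson, J. Bernstein and P. Deligne, {\em Faisceaux pervers},
 Ast\'erisque {\bf 100} (1982).
\bibitem[BBM]{BBM}
 A. Beilinson, R. Bezrukavnikov and I. Mirkovi\'c, {\em Tilting exercises},
 Mosc. Math. J. {\bf 4} (2004).
\bibitem[BGS]{BGS}
 A. Beilinson, V. Ginzburg and W. Soergel, {\em Koszul duality patterns in
 representation theory}, J. Amer. Math. Soc. {\bf 9} (1996).
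\bibitem[B1]{B1}
 P. Berthelot, {\em $\mathcal{D}$-modules arithm\'etiques I. Op\'erateurs
 diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29}
 (1996).
\bibitem[B2]{B2}
 P. Berthelot, {\em $\mathcal{D}$-modules arithm\'etiques II. Descente par
 Frobenius}, M\'em. Soc. Math. Fr. {\bf 81} (2000).
\bibitem[B3]{B3}
 P. Berthelot, {\em Introduction \`a la th\'eorie arithm\'etique des
 $\mathcal{D}$-modules}, Ast\'erisque {\bf 279} (2002).
\bibitem[C1]{C1}
 D. Caro, {\em $F$-isocristaux surconvergents et surcoh\'erence
 diff\'erentielle}, Invent. Math. {\bf 170} (2007).
\bibitem[C2]{C2}
 D. Caro, {\em $\mathcal{D}$-modules arithm\'etiques surholonomes},
 Ann. Sci. \'Ecole Norm. Sup. {\bf 42} (2009).
\bibitem[C3]{C3}
 D. Caro, {\em Sur la stabilit\'e par produit tensoriel de complexes de
 $\mathcal{D}$-modules arithm\'etiques}, Manuscripta Math. {\bf 147}
 (2015).
\bibitem[CT]{CT}
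 D. Caro and N. Tsuzuki, {\em Overholonomicity of overconvergent
 $F$-isocrystals over smooth varieties}, Ann. of Math. {\bf 176} (2012).
\bibitem[CW]{CW}
 A. Cipriani and J. Woolf, {\em Faithful perversities}, arXiv:2604.25465.
\bibitem[JT]{JT}
 E. Jacobsen and L. Terenzi, {\em A comparison of categories of Nori
 motivic sheaves}, arXiv:2509.21476.
\bibitem[No]{No}
 M. Nori, {\em Constructible sheaves}, in Algebra, arithmetic and geometry
 (Mumbai, 2000), Tata Inst. Fund. Res. (2002).
\bibitem[Ph]{Ph}
 K. B. Pham, {\em Motivic nearby functors on perverse Nori motives},
 arXiv:2608.17412.
\bibitem[Po]{Po}
 L. Positselski, {\em Mixed Artin--Tate motives with finite coefficients},
 Mosc. Math. J. {\bf 11} (2011).
\end{thebibliography}

\end{document}
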